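\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\dd}{{\rm d}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bGa}{{\boldsymbol\Gamma}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Veq}{V_{\rm eq}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Exact dynamical density functional theory with inertia and hydrodynamic interactions}
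\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a finite colloidal system with inertia and many-body hydrodynamic interactions, for which existing dynamical density functional theories (DDFTs) rest on uncontrolled closures. We prove that an exact closed DDFT, with exponentially fading memory, holds for all times under slow driving of any amplitude combined with weak driving at any rate. From it we obtain memory-free DDFTs whose error is of any prescribed order in the driving rate, uniformly in time. At high friction, exact closure extends to strong and abrupt driving on every finite time interval.
\end{abstract}

\maketitle

More than a century after Einstein and Langevin accounted for the motion of one suspended particle, the collective motion of many remains hard to predict. The phase space of a colloidal fluid grows with the number of particles, whilst the quantities of interest, such as the density, are fields in only three dimensions.

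Dynamical density functional theory (DDFT) aims to evolve these fields directly~\cite{review}. The original overdamped theory~\cite{MT} was extended to hydrodynamic interactions (HI)~\cite{RL} and to inertia~\cite{Archer09}, and Goddard \emph{et al.}~\cite{GNSPK} combined the two. Their framework now also covers background flows and fluctuations~\cite{extensions}. However, it is closed by three approximations of unknown accuracy: the inter-particle force takes its equilibrium form, the two-body distribution is factorized, and the non-Maxwellian kinetic stress is dropped. Projection operator~\cite{EL}, superadiabatic~\cite{TB} and power functional~\cite{PFT} approaches go further, but without rigorous error bounds.

A prior question is whether there is an exact functional to approximate. Following Runge and Gross, Chan and Finken argued that the density determines the external potential~\cite{CF}. Klatt \emph{et al.}~\cite{Klatt} proved this for overdamped particles without HI, in potentials analytic in time. These uniqueness statements do not say which densities can occur, or how closure errors propagate. Existence theorems have recently appeared for quantum particles over short times~\cite{LLO}, and for the Vlasov-Poisson equation with analytic data~\cite{LeB}. Here we construct the exact functional for Langevin dynamics with inertia and HI, on the whole time axis, and derive from it DDFTs with proven error bounds. To our knowledge, neither has been done before.

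We consider $N$ identical particles in a periodic cube, in units where the mass and $k_BT$ are $1$ and the cube has side $2\pi$. Their positions $\br=(\br_1,\dots,\br_N)$ and momenta $\bp$ obey
\begin{equation}
\dd\br=\bp\,\dd t,\quad
\dd\bp=(\bF-\nabla U-\bGa\bp)\,\dd t+\dd\bM. \label{Langevin}
\end{equation}
Here $\bF_i=-\nabla V(\br_i,t)$ is the external force, and $\dd\bM=\sqrt{2\bGa}\,\dd\mathbf W$ with $\mathbf W$ a Wiener process. The interaction energy $U(\br)$ and the symmetric, positive-definite friction tensor $\bGa(\br)$ are smooth, and respect relabelling and rigid translation of the particles. Neither need be weak or pairwise. We follow the unique solution $f^{(N)}$ of the associated Kramers equation which has bounded momentum moments for all $t\in\mathbb R$. A system released from equilibrium corresponds to $V$ being constant in the past.

The first two momentum moments give
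\begin{align}
\partial_t\rho+\nabla\cdot(\rho\bv)&=0,\label{cont}\\
\partial_t(\rho\bv)&=-\rho\nabla V+\bK,\label{mom}
\end{align}
where, with $\delta_i=\delta(x-\br_i)$,
\[
\bK=-\sum_i\big[\av{\delta_i\nabla_iU}+\av{\delta_i(\bGa\bp)_i}
+\nabla\cdot\av{\delta_i\,\bp_i\otimes\bp_i}\big].
\]
These three averages are the terms approximated in~\cite{GNSPK}. We seek $\bK$ as a functional of the history of $\rho$, with no reference to $V$.

For $W=\sum_kW_k(t)e^{ik\cdot x}$, let
\[
\|W\|_s=\sum_{k\neq0}|k|^s\sup_t|W_k(t)|,
\]
and let $B^s$ be the corresponding space of functions with zero spatial mean. Potentials in $B^s$ may jump in time. Throughout, $s$ is any integer above a universal threshold. Densities are measured by $\|Q\rho\|_s$, where
\[
(Q\rho)_k=(1+|k|^{-1}\partial_t)^2\rho_k .
\]
On bounded histories this is equivalent to $\|\rho\|_s+\|\partial_t\rho\|_{s-1}+\|\partial_t^2\rho\|_{s-2}$.

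We call a potential or density \emph{slow} if it is a smooth function of $(x,\epsilon t)$, with each derivative in these variables bounded uniformly in $t$ and $\epsilon$. A slow density must also have mass $N$ and a uniform positive lower bound. Its amplitude is unrestricted. We write $\Veq[\rho]$ for the static potential whose equilibrium density is $\rho$~\cite{CCL}, and $\rho_V$ for the exact density generated by $V$.

\head{Theorem 1}
\emph{Let $\bar\rho$ be slow. There are $\beta,\kappa,C>0$ such that, for all small $\epsilon$, every bounded history $\rho$ of mass $N$ with $\|Q(\rho-\bar\rho)\|_s<\beta$ is generated, for all $t\in\mathbb R$, by a potential $\cV[\rho]$. It is the only such potential within $C\beta$ of $\Veq[\bar\rho(t)]$ in $B^s$. The map $\cV$ is analytic and causal, and its memory fades exponentially:}
\begin{multline}
\sum_k\big|(\cV[\rho]-\cV[\rho'])_k(t)\big|\\
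\le C\sum_{k\ne0}\sup_{t'\le t}e^{-\kappa(t-t')}\big|Q(\rho-\rho')_k(t')\big|. \label{memory}
\end{multline}
\emph{Its range contains a ball of fixed radius about $\Veq[\bar\rho(t)]$, and for $V$ in the range}
\begin{equation}
C^{-1}\|\cV[\rho]-V\|_s\le\|Q(\rho-\rho_V)\|_s\le C\|\cV[\rho]-V\|_s. \label{twosided}
\end{equation}

Evaluating $\bK$ in the potential $\cV[\rho]$ defines $\bK[\rho]$, and turns \eqref{cont} and \eqref{mom} into a closed DDFT. This DDFT is exact. Indeed, by construction $\partial_t^2\rho=\nabla\cdot(\rho\nabla\cV[\rho]-\bK[\rho])$. Any solution of the DDFT therefore has $\nabla\cdot(\rho\nabla(V-\cV[\rho]))=0$, so $V=\cV[\rho]$ and $\rho=\rho_V$. Taking $\bar\rho$ to be the instantaneous equilibrium density covers every slow potential, together with small perturbations of any frequency. Moreover, by \eqref{twosided}, the error of an approximate density is comparable to its residual in the exact theory. Errors neither cancel nor accumulate over time.

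The difficulty is that \eqref{mom} expresses $\nabla V$ through the divergence of the kinetic stress, which itself responds to $\nabla V$. A direct iteration loses a derivative at every step. The proof, given in the Supplemental Material below, has three steps.

First, we recover this derivative by shifting and boosting all particles together, which leaves $U$ and $\bGa$ unchanged. The gain is an $N$-body counterpart of an averaging estimate of Han-Kwan and Rousset for the Vlasov equation~\cite{HKR}. The shifts are implemented by a change of measure, as in~\cite{Wang}, and regularity in the centre-of-mass direction was also exploited in~\cite{LLO}. We find that the short-scale response is universal. In a uniform fluid of density $\nu$, a perturbation $\delta V\propto e^{ik\cdot x+z|k|t}$ with ${\rm Re}\,z\ge0$ produces $\delta\rho=-\nu\chi(z)\delta V[1+O(|k|^{-1/2})]$, where
\begin{equation}
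\chi(z)=\int_0^\infty\dd u\,u\,e^{-u^2/2-zu} \label{chi}
\end{equation}
is the free-streaming response. Dropping the non-Maxwellian stress replaces $\chi$ by $1/(1+z^2)$, an error of order one.

Second, we invert the response about any inhomogeneous equilibrium. Short scales are handled by \eqref{chi}. On the remaining finitely many modes, dissipation excludes a potential which leaves the density undisturbed.

Third, the exponential memory of these inverses allows them to be joined along a slow path of equilibria. The inverse function theorem then gives $\cV$.

We now turn to two limits. For purely slow driving, the memory can be eliminated to any order. Let $\cF$ be the canonical Helmholtz free energy functional, so that $\delta\cF/\delta\rho=V-\Veq[\rho]$ up to a constant.

\head{Theorem 2}
\emph{There are maps $\cZ_1,\cZ_2,\dots$, independent of $V$ and $\epsilon$, such that, for every $j$ and every slow $\rho$,}
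\begin{equation}
\cV[\rho]=\Veq[\rho(t)]-\sum_{i=1}^j\cZ_i+O(\epsilon^{j+1})\quad\text{in }B^0. \label{expansion}
\end{equation}
\emph{Each $\cZ_i$ is a sum of terms multilinear in $\partial_t\rho,\dots,\partial_t^i\rho$, with $i$ time derivatives in total and coefficients depending only on the present profile $\rho(t)$. If $V$ is slow, then $\rho_V$ is slow and solves the memory-free DDFT}
\begin{equation}
\cZ_1+\dots+\cZ_j=-\frac{\delta\cF}{\delta\rho} \label{local}
\end{equation}
\emph{with residual $O(\epsilon^{j+1})$ in $B^0$. Any slow density which does so differs from $\rho_V$ by $O(\epsilon^{j+1})$, uniformly in $x$ and $t\in\mathbb R$.}
\medskip

The leading term is a non-local friction,
\begin{equation}
\cZ_1=\zeta\,\partial_t\rho,\quad
\zeta=\cC(0)^{-1}\!\int_0^\infty\!\dd\theta\,\cC(\theta)\;\cC(0)^{-1}, \label{GK}
\end{equation}
where $\cC(\theta)$ is the density autocorrelation operator in the equilibrium with profile $\rho(t)$. The next term, $\cZ_2$, contains an effective mass and a part quadratic in $\partial_t\rho$. The form \eqref{GK} is what linear response suggests~\cite{Kubo}, and expansions of this type go back to Coleman and Noll~\cite{CN}, who assumed fading memory. What is new is its derivation from \eqref{Langevin}, and the resulting error bounds at all orders.

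To compare with existing theories, define the mobility operator $\cD$ by $\int W\cD W=\av{\nabla A_W\cdot\bGa^{-1}\nabla A_W}$, where $A_W$ is $\sum_iW(\br_i)$ minus its equilibrium mean. With exact equilibrium input, the theory of~\cite{RL} has friction $\cD^{-1}$. In the absence of HI, so do the slow limits of~\cite{MT,Archer09,GNSPK}. We prove that
\begin{equation}
\int\phi\,\zeta\phi>\int\phi\,\cD^{-1}\phi \label{strict}
\end{equation}
for every smooth $\phi\neq0$ of zero mean. These theories thus underestimate the friction in every slow process. By \eqref{twosided}, their densities are in error at first order in $\epsilon$, whereas \eqref{local} with $j=1$ errs only at second order.

The second limit is that of high friction, the usual regime for colloids. There the driving need not be slow or weak. Sudden switches of potential, of the kind studied in~\cite{GNSPK}, are allowed.

\head{Theorem 3}
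\emph{Let $\bGa=\gamma\tilde\bGa$. For each $V_*$ there is $\gamma_0$ such that the following holds whenever $\gamma\ge\gamma_0$, $\bar V$ lies in every $B^m$, and $\|\bar V\|_s\le V_*$. Take any finite interval $[t_0,t_1]$, and consider the potentials in $B^s$ which equal $\bar V$ before $t_0$. On $[t_0,t_1]$, only $\bar V$ generates $\rho_{\bar V}$. Moreover, $V\mapsto\rho_V$ has an analytic causal inverse on a neighbourhood of $\rho_{\bar V}$, in the norm $\|Q\cdot\|_s$, among histories with the same mass and past.}
\medskip

The exact DDFT follows as before. The threshold $\gamma_0$ does not depend on the length of the interval, although the neighbourhood may.

Our results have definite limits. The constants depend on $N$, so we make no claim about the thermodynamic limit. Hard cores and lubrication singularities must be softened. Like $\cF$, the coefficients in \eqref{local} are equilibrium properties which are not available in closed form. Within these limits, the theorems give a well-posed target for numerical inversion and for machine-learned functionals~\cite{custom}, and \eqref{memory} shows that the length of history required grows only logarithmically with the accuracy sought. Natural next steps are bounds uniform in $N$, and extensions to mixtures, confining walls and non-conservative forces.

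\onecolumngrid
\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Below, $m$ is an arbitrarily large integer. An estimate with exponent $m$ holds uniformly for $V$ in bounded subsets of $B^{s_0(m)}$, where $s_0(m)$ depends only on $m$. Constants may depend on $m$, that subset, $N$, $U$ and $\bGa$, but not on time, wavevectors or $\epsilon$. We put $s_0=s_0(6)$ and take $s\ge\max(2s_0,8)$. For $n,k\in\mathbb Z^3\setminus\{0\}$ let $d_{nk}=1+|n-k|$, so that $|k|\le|n|d_{nk}$. Also $\nu=N/(2\pi)^3$.

\subsection*{A. Mixing and rigid shifts}

Give measures on phase space the norm $\|f\|=\int(1+|\bp|^4)|f|$. This weight is a Lyapunov function, since the forces are bounded and $\bGa$ is uniformly positive. For $V=0$, the transition laws from the points of a compact set have a common minorant~\cite{MSH}. By Girsanov's theorem, adding a force $\delta\bF$ multiplies the path measure by
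\begin{equation}
\cE(\delta\bF)=\exp\Big(\frac12\int\delta\bF\cdot\bGa^{-1}\dd\bM-\frac14\int\delta\bF\cdot\bGa^{-1}\delta\bF\,\dd t\Big). \label{Girsanov}
\end{equation}
Over a bounded time, $\cE$ and $1/\cE$ have bounded moments. Hence the forced transition laws from any two points of the compact set still overlap by a fixed amount. Harris' theorem~\cite{Harris} turns the Lyapunov and overlap conditions into a one-step contraction, in an equivalent norm common to all the potentials considered. The evolution is therefore uniformly bounded, and
\begin{equation}
\|f(t)\|\le Ce^{-c(t-t')}\|f(t')\|\qquad\text{if }\textstyle\int f=0. \label{mix}
\end{equation}
This gives the unique bounded solution $f^{(N)}_V$ on $\mathbb R$.

We also allow complex $V$, using \eqref{Girsanov} with $\delta\bF=-i\nabla\,{\rm Im}V$ as the definition. Over a fixed time, the evolution conserves mass, is analytic in $V$, and differs in operator norm by $O(\|{\rm Im}V\|_1)$ from that for ${\rm Re}V$. We take ${\rm Im}V$ small. Then \eqref{mix} persists, and $f_V^{(N)}(t)$ is bounded and analytic in $V$. Over a time $\tau$ the complex weight has $L^2$ norm at most $e^{c'\tau}$, with $c'$ as small as we please. Identities for real $V$ extend analytically, with $\bM$ defined from the path by \eqref{Langevin}. In upper bounds, complex weights are replaced by their moduli.

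The linear response of a path average $\av O$ to a force acting in an interval $I$ of length $h\le1$ is $\av{O\cS}$, where $\cS=\frac12\int_I\delta\bF\cdot\bGa^{-1}\dd\bM$. By the Cauchy-Schwarz inequality, the response of $f^{(N)}$ at the end of $I$ has norm at most $Ch^{1/2}\sup|\delta\bF|$. It has zero mass, so it then decays by \eqref{mix}. Summing over unit intervals, and integrating along the segment from $V$ to $V'$, gives for small $\kappa$
\begin{equation}
\|f^{(N)}_V(t)-f^{(N)}_{V'}(t)\|\le C\sup_{t'\le t}e^{-\kappa(t-t')}\|\nabla(V-V')(t')\|_\infty. \label{TV}
\end{equation}

Next let $y(t)\in\mathbb R^3$ be smooth and zero in the far past, and put $\by=(y,\dots,y)$. As $U$ and $\bGa$ are translation invariant, $(\br+\by,\bp+\dot\by)$ solves \eqref{Langevin} with $\dd\bM$ replaced by $\dd\bM+\bD\,\dd t$, where
\[
\bD=\ddot\by+\bGa\dot\by+\bF(\br)-\bF(\br+\by).
\]
Girsanov's theorem gives, for any functional $O$ of the path,
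\begin{equation}
\av{O(\br)}=\av{\cE(-\bD)\,O(\br+\by)}. \label{shift}
\end{equation}
We take $y$ linear in $\alpha=(a,b)\in\mathbb R^6$. Suppose the quantity averaged on the right is $e^{-i\xi\cdot\alpha}Y(\alpha)$. Multiplying by $e^{i\xi\cdot\alpha}$ and differentiating at $\alpha=0$ yields
\begin{equation}
|\av O|\le C(1+|\xi|)^{-m}\max_{|j|\le m}\av{|\partial_\alpha^jY(0)|}. \label{osc}
\end{equation}
The derivatives of $\cE(-\bD)$ at $\alpha=0$ are polynomials in stochastic and ordinary integrals with bounded integrands. Burkholder's inequality bounds their moments and justifies the differentiation.

By an observable we mean a polynomial $A$ in $\bp$ of degree at most four, whose coefficients are functions of $(\br,t)$ with bounded spatial derivatives up to the order needed. Write
\[
[A](l,\eta,t)=\nu\av{A\,e^{-il\cdot\br_1-i\eta\cdot\bp_1}}_t,\qquad \hat f=[1],\qquad\rho_l=\hat f(l,0,t).
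\]

\head{Lemma 1}
\emph{We have $|[A](l,\eta,t)|\le C(1+|l|+|\eta|)^{-m}$, and $\rho\ge c>0$ for real $V$. If $\bGa=\gamma\tilde\bGa$, $V$ is real and $A$ is fixed, the constants are independent of $\gamma\ge1$.}

\emph{Proof.} In the unscaled case put $\gamma=1$. Choose smooth $\vartheta_1,\vartheta_2$, zero on $(-\infty,-1]$, with $\vartheta_1(0)=\vartheta_2'(0)=1$ and $\vartheta_1'(0)=\vartheta_2(0)=0$. Take
\[
y(t')=a\,\vartheta_1\big((t'-t)/\gamma\big)+\gamma^{-1}b\,\vartheta_2\big(\gamma(t'-t)\big),
\]
so that $\xi=(l,\eta)$. For bounded $\alpha$, $\bD$ and its $\alpha$-derivatives are $O(1)$ over a time $\gamma$, plus $O(\gamma)$ over a time $1/\gamma$. Since $\bGa^{-1}=O(1/\gamma)$, all integrals in $\cE(-\bD)$ and their derivatives have moments bounded uniformly in $\gamma$. So does $\bp$, because $\partial_t\av{|\bp|^{2q}}\le\gamma(C-c\av{|\bp|^{2q}})$. Now apply \eqref{osc}.

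For the lower bound take $b=0$ and $O=\phi(\br_1(t))\ge0$, and average \eqref{shift} over $a\in[0,2\pi]^3$. With Jensen's inequality this gives
$\rho\ge\nu\av{\inf_a\cE(-\bD)}\ge\nu\exp(-\av{\sup_a|\ln\cE(-\bD)|})$.
The last average is bounded, by Sobolev embedding in $a$. $\square$

\subsection*{B. The response operator}

Let $\cN(V)=Q\rho_V$, and let $\cL=\cL(V)$ be its derivative. The entry $\cL_{nk}$ maps $w(t)$ to the $n$th Fourier coefficient of the response to $\delta V=w(t)e^{ik\cdot x}$. For a causal operator $T$ on functions of time, let $\|T\|_\kappa$ be the least constant with
\[
|Tw(t)|\le\|T\|_\kappa\sup_{t'\le t}e^{-\kappa(t-t')}|w(t')|.
\]
Define $E(t)=-\Delta^{-1}\nabla\cdot\rho(t)\nabla$, whose entries are $-\rho_{n-k}\,n\cdot k/|n|^2$, and the following kernels in the time lag $\theta\ge0$:
\[
\mu_{l,k}(t)=\rho_l(t)\,\delta(\theta)+|k|\,(1+\partial_u)^2\big[u\hat f(l,uk/|k|,t)\big]_{u=|k|\theta}.
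\]

\head{Lemma 2}
\emph{There is $\kappa>0$ such that:}

(a) $\|\cL_{nk}\|_\kappa\le Cd_{nk}^{-m}$;

(b) $|\cL_{nk}w(t)+(\mu_{n-k,k}(t)*w)(t)|\le C|k|^{-1/2}d_{nk}^{-m}\sup|w|$;

(c) $|\cL_{nk}w(t)-E_{nk}(t)w(t)|\le C(h^{1/2}+|k|h)\,d_{nk}^{-m}\sup|w|$ \emph{if $w$ vanishes before $t-h$, $h\le1$.}

\emph{Proof.} We begin with a short pulse. Let $|w|\le1$ be supported in $I=[t-\sigma-h,t-\sigma]$, with $h\le1/|k|$, and consider the response $\delta[A]$ of $[A](n,\theta n,t)$ for $\theta\ge0$. Take $y(t')=a+b(t'-t)$ on $[t-\sigma-1,t]$, brought smoothly to zero over the preceding unit of time. On $I$, the shift multiplies $\delta\bF$ by
\[
e^{ik\cdot(a-\sigma b)}\,e^{ik\cdot b(t'-t+\sigma)}.
\]
The second factor has bounded $b$-derivatives, because $|k|h\le1$. Thus \eqref{osc} applies to $\av{O\cS}$ with $\xi=(n-k,\theta n+\sigma k)$, and
\[
\av{|\partial_\alpha^jY(0)|}\le C(1+\sigma)^Ce^{c'\sigma}|k|h^{1/2}.
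\]
Since $(\theta+\sigma)n=(\theta n+\sigma k)+\sigma(n-k)$, we have $d_{nk}+(\theta+\sigma)|n|\le C(1+\sigma)(1+|\xi|)$. On the other hand, \eqref{mix} gives $|\delta[A]|\le C|k|h^{1/2}e^{-c\sigma}$. We use \eqref{osc} with exponent $2m$ and take the geometric mean of the two bounds. For $c'\le c/4$ and $\kappa\le c/4$,
\begin{equation}
|\delta[A](n,\theta n,t)|\le C|k|h^{1/2}e^{-\kappa\sigma}\big(d_{nk}+(\theta+\sigma)|n|\big)^{-m}. \label{pulse}
\end{equation}
A general $w$ is a sum of pulses of length $1/|k|$. Consecutive values of $\sigma|n|$ differ by at least $1/d_{nk}$, so \eqref{pulse} can be summed at the cost of a fixed reduction of $m$.

Now put $e=n/|n|$, $\bG=(\bF-\nabla U-\bGa\bp)_1$ and $\Phi(u,t)=\hat f(n,ue,t)$. It\^o's formula gives
\begin{align}
(\partial_t-|n|\partial_u)\Phi&=\Psi:=\big[-iu\,e\cdot\bG-u^2e\cdot\bGa_{11}e\big](n,ue,t),\label{Ito}\\
\cN_n&=\big[(1-ie\cdot\bp_1)^2-i|n|^{-1}e\cdot\bG\big](n,0,t)
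=(1+\partial_u)^2\Phi(0,t)+|n|^{-1}\partial_u\Psi(0,t).\label{Nn}
\end{align}
Split $w$ at time $t-1$. For the earlier part, use the first expression in \eqref{Nn}, and sum \eqref{pulse} with $\theta=0$ and $\sigma\ge1$. Its contribution is at most $C|k|^{-1}d_{nk}^{-m}\sup_{t'\le t}e^{-\kappa(t-t')}|w(t')|$.

It remains to treat $|w|\le1$ vanishing before $t-h$, with $h\le1$. Integrating the linearization of \eqref{Ito} along characteristics,
\begin{equation}
\cL_{nk}w(t)=\frac1{|n|}\Big\{\partial_u\delta\Psi(0,t)+\int_0^\infty\dd u\,\big[(1+\partial_u)^2\delta\Psi\big](u,t-u/|n|)\Big\}. \label{Duhamel}
\end{equation}
Here $\delta\Psi=-u\,(e\cdot k)\,w\,\hat f(n-k,ue,t)+\Psi^\sharp$. The first term comes from the force $\bF_1$ in $\bG$, and $\Psi^\sharp$ comes from the response of the average. Summing \eqref{pulse} with $\theta=u/|n|$, we see that $\Psi^\sharp$ and its first two $u$-derivatives are bounded by $C|k|\min(h,|k|^{-1})^{1/2}(d_{nk}+u)^{-m}$. As $|k|\le|n|d_{nk}$, its contribution to \eqref{Duhamel} is at most $C\min(h,|k|^{-1})^{1/2}d_{nk}^{2-m}$. The first term contributes
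\[
-\frac{n\cdot k}{|n|^2}\Big\{\rho_{n-k}(t)w(t)+\int_0^{|n|h}\dd u\,\Big(w(t')\,(1+\partial_u)^2\big[u\hat f(n-k,ue,t')\big]\Big)_{t'=t-u/|n|}\Big\}.
\]
Lemma 1 now gives (a) and (c).

For (b), note that Lemma 1 also controls three $\eta$-derivatives of $\hat f$ and, through It\^o's formula, two of $\partial_t\hat f$. We may therefore replace $t'$ by $t$ in $\hat f$, replace $e$ and $|n|$ by $k/|k|$ and $|k|$, and restore the tail $\theta>1$ of the kernel. Each change costs $O(|k|^{-1}d_{nk}^{-m})$. $\square$

\medskip
Let $\fM_\kappa$ be the Banach algebra of matrices of causal operators with norm $\sup_k\sum_n\|T_{nk}\|_\kappa$. It acts on $B^0$.

\head{Lemma 3}
\emph{On bounded subsets of $B^s$ with small imaginary part, $\cN(V)\in B^s$ and $\cL(V)\in\fM_\kappa$ are bounded and analytic in $V$.}

\emph{Proof.} The claim for $\cL$ follows from Lemma 2(a) and Cauchy's estimates on each entry. These also give
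\begin{equation}
\|D^j\cN(V)[W_1,\dots,W_j]\|_0\le C_j\|W_1\|_0\prod_{i>1}\|W_i\|_{s_0}, \label{multi}
\end{equation}
with exponentially fading dependence on $W_1$. Differentiating $\cN_n(V(\cdot+a))=e^{in\cdot a}\cN_n(V)$ in $a$ writes each spatial derivative of $\cN(V)$ of order $s$ as a sum of terms $D^j\cN(V)[\partial^{\alpha_1}V,\dots,\partial^{\alpha_j}V]$, with $\sum|\alpha_i|=s$. At most one $|\alpha_i|$ exceeds $s/2$. Placing the largest first in \eqref{multi} bounds each term, since $s/2+s_0\le s$. This holds for $V$ with finitely many modes, and then in general by Fatou's lemma. A bounded map into $B^s$ with analytic Fourier coefficients is analytic. $\square$

\subsection*{C. Inversion at equilibrium}

Call $T$ \emph{regular} if, for some $\kappa>0$, $\|T_{nk}\|_\kappa=O(d_{nk}^{-m})$ for every $m$. A regular $T$ is bounded on every $B^s$. If it is invertible in $\fM_0$, its inverse is regular, with bounds depending only on those of $T$ and on the norm of the inverse. This follows from two standard conjugations. First, $e^{\kappa't}Te^{-\kappa't}-T=O(\kappa')$ in $\fM_0$, so $T$ is invertible in $\fM_{\kappa'}$ for small $\kappa'$. Second, $e^{i(n-k)\cdot a}T_{nk}$ is a smooth function of $a$ with values in $\fM_{\kappa'}$. Hence so is its inverse, which gives the decay in $d_{nk}$. The second argument also applies with $\kappa'=0$.

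If the one-body distribution is $\rho$ times the Maxwellian, then $\mu_{l,k}=\rho_l\,\omega_k$, where $\omega_k$ has Laplace transform $(1+z)^2\chi(z)$ at $\lambda=z|k|$. The function $\chi$ has no zero with ${\rm Re}\,z\ge0$. Indeed, for ${\rm Re}\,z>0$,
\[
\chi(z)=\frac1{\sqrt{2\pi}}\int\dd v\,\frac{v^2e^{-v^2/2}}{v^2+z^2}
\]
is either positive or non-real. On the imaginary axis, ${\rm Im}\,\chi(iv)=-\sqrt{\pi/2}\,ve^{-v^2/2}$ and $\chi(0)=1$.

The Paley-Wiener theorem~\cite{GLS} states that a kernel in $\delta+L^1(\mathbb R_+)$, whose transform has no zero in ${\rm Re}\,\lambda\ge0$, has a convolution inverse of the same form. The $\omega_k$ are dilations of one such kernel, so $\Omega={\rm diag}(\omega_k*)$ is invertible in $\fM_0$. For a fixed smooth $\rho>0$, $E$ is an invertible elliptic operator of order zero on functions of zero mean, with principal symbol $-\rho$. Hence $(E^{-1})_{nk}=-(1/\rho)_{n-k}+O(|k|^{-1}d_{nk}^{-m})$~\cite{RT}. We put
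\[
P=\Omega^{-1}E^{-1}.
\]
Dilation is continuous in $L^1$. So, by Lemma 2(b) and dominated convergence, if $\mu_{l,k}$ is independent of time then the $k$th column of $P\cL-1$ differs, as $|k|\to\infty$, by $o(1)$ in norm from the column
\begin{equation}
\omega_k^{-1}*\sum_{l}(1/\rho)_{n-k-l}\,(\mu_{l,k}-\rho_l\,\omega_k). \label{column}
\end{equation}

\head{Lemma 4}
\emph{For every real, smooth, static $V$, the operator $\cL(V)$ has a regular inverse. The bounds are uniform on bounded sets of such $V$.}

\emph{Proof.} Let $L$ be the generator of \eqref{Langevin}, and $L^\dagger$ its adjoint with respect to the Gibbs state $f_{\rm eq}$. The latter is obtained from $L$ by reversing the momenta. Put $\dot A_W=\bp\cdot\nabla A_W=LA_W=-L^\dagger A_W$. A perturbation $W$ of the potential produces $\delta f^{(N)}=gf_{\rm eq}$, with
\begin{equation}
\partial_tg=L^\dagger g-\dot A_W. \label{Kubo}
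\end{equation}
By \eqref{mix} and \eqref{Nn}, $\cL_{nk}$ is therefore $E_{nk}$ plus convolution with an $L^1$ kernel. Thus $P\cL=1+R$, where $R$ has $L^1$ kernels, and by \eqref{column} its columns tend to zero.

Split $R=R_>+R_\le$ into the columns with $|k|>K$ and $|k|\le K$, choosing $K$ so that $R_>$ has norm at most $1/2$. Then
\[
1+R=(1+R_>)(1+R'),\qquad R'=(1+R_>)^{-1}R_\le .
\]
Only the columns of $R'$ with $|k|\le K$ are non-zero, and they decay faster than any power of $|n|$. So $1+R'$ is block triangular, and is invertible if its finite block $|n|,|k|\le K$ is. By the Paley-Wiener theorem, applied to the determinant, this can fail only if the transform of the block is singular at some $\lambda$ with ${\rm Re}\,\lambda\ge0$. A null vector then extends, by the triangular structure, to a smooth $W\ne0$ such that $W(x)e^{\lambda t}$ produces no density response.

We exclude this. The corresponding $g$ solves $(\lambda-L^\dagger)g=-\dot A_W$. It grows at most polynomially in $\bp$, by \eqref{mix}, and so lies in $L^2(f_{\rm eq})$. It is orthogonal to all one-body functions of position. Writing $*$ for complex conjugation,
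\[
\av{g\dot A_W^*}=\av{(L^\dagger g)A_W^*}=\lambda\av{gA_W^*}+\av{\dot A_WA_W^*}=0,
\]
as the last average is odd in $\bp$. Pairing the equation with $g^*$ now gives
\[
{\rm Re}\,\lambda\,\av{|g|^2}+\av{\nabla_{\bp}g^*\cdot\bGa\nabla_{\bp}g}=0.
\]
Hence $g$ is independent of $\bp$, and the part of the equation linear in $\bp$ reads $\nabla(g+A_W)=0$. So $g=-A_W$, and orthogonality gives $\av{|A_W|^2}=0$. Then $W=0$, a contradiction.

Thus $\cL$ is invertible in $\fM_0$, and it is regular by Lemma 2(a). Uniformity follows from Lemma 3, because bounded sets of smooth functions are precompact. $\square$

\subsection*{D. Proof of Theorem 1}

We use only that the profiles $\bar\rho(t)$ lie in a fixed bounded set of smooth densities with a positive lower bound, and that $\partial_t\bar\rho$ and $\partial_t^2\bar\rho$ are $O(\epsilon)$ in every spatial norm.

For bounded $U$, each such profile is the canonical equilibrium density of a potential, unique up to a constant~\cite{CCL}. The function $\rho e^{\Veq}$ is a positive multiple of an average of $e^{-U(x,\cdot)}$, so the derivatives of its logarithm are bounded in terms of $U$. Hence $\Veq$ maps our set to a bounded set of smooth potentials. By compactness and uniqueness, it is uniformly continuous there.

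Put $\bar V(t)=\Veq[\bar\rho(t)]$ and $\cL=\cL(\bar V)$, and let $\cL^{(t)}$ belong to the static potential $\bar V(t)$. As in the frozen-time method for slowly varying systems~\cite{ZW}, define $HW(t)=[(\cL^{(t)})^{-1}W](t)$. By Lemma 4, $H$ is bounded in $\fM_0$ uniformly in $\epsilon$, and
\[
(H\cL-1)W(t)=\big[(\cL^{(t)})^{-1}(\cL-\cL^{(t)})W\big](t).
\]
We claim that $H\cL\to1$ in $\fM_0$ as $\epsilon\to0$. All the operators involved are uniformly regular. It therefore suffices to show that $(\cL-\cL^{(t)})_{nk}w(t')\to0$, uniformly in $k$, $t$ and $|w|\le1$, when $n-k$ and $t-t'$ are bounded.

For $|k|\le K$, this follows from \eqref{multi} with $j=2$, $W_1=\bar V-\bar V(t)$ and $W_2=we^{ik\cdot x}$, since the dependence on $W_1$ fades exponentially. For $|k|>K$, Lemma 2(b) bounds the difference by $CK^{-1/2}$ plus the total variation distance between the two kernels $\mu_{n-k,k}$. That distance tends to zero uniformly in $k$, by \eqref{TV} and the dominating bound of Lemma 1. Letting $K\to\infty$ proves the claim.

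Thus $\cL$ has a left inverse, bounded uniformly for small $\epsilon$. The same holds along the continuous path $\cL(q\bar V)$, $0\le q\le1$, which is invertible at $q=0$ by Lemma 4. Wherever an inverse exists it equals the left inverse, so invertibility propagates along the path in steps of fixed size. Hence $\cL$ is invertible in $\fM_0$, and $\cL^{-1}$ is regular, uniformly in $\epsilon$.

By \eqref{TV} and \eqref{Nn}, each Fourier coefficient of $\cN(\bar V)-Q\bar\rho$ tends to zero uniformly in time. This difference is bounded in $B^{s+1}$ by Lemma 3, so it tends to zero in $B^s$. The analytic inverse function theorem now applies, with constants independent of $\epsilon$. It solves $\cN(V)=Q\rho$, and gives local uniqueness, the statement about the range, and \eqref{twosided}. Since $Q$ is injective on bounded histories, $\rho_V=\rho$.

For two solutions, $Q(\rho-\rho')=\bar\cL(V-V')$, where $\bar\cL$ is the average of $\cL(\cdot)$ over the segment joining them. By Lemma 3, $\bar\cL$ is within $O(\beta)$ of $\cL$ in $\fM_\kappa$, and so is invertible there. This proves causality and \eqref{memory}, also for complex histories. Finally, for small $\beta$, overlapping neighbourhoods have close reference potentials, by the uniform continuity of $\Veq$. Local uniqueness then shows that they define the same $\cV$. $\square$

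\subsection*{E. Proof of Theorem 2 and of \eqref{GK} and \eqref{strict}}

Our estimates are uniform in time, so we expand at $t=0$. It suffices to do so in the norm $\sum_k|k|^4|W_k(0)|$, since $\sum|k|^{-4}<\infty$ then gives a bound in $B^0$. Put $\ell=(\ln\epsilon)^2$. A term which is $O(e^{-c\ell})$ in $\sum_k|W_k(0)|$ and $O(\ell^C)$ in $B^s$ is, by interpolation, smaller than every power of $\epsilon$ in our norm. We call such terms negligible.

Let $\vartheta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\rho^0=\rho(0)$ and
\[
\tilde\rho=\rho^0+\vartheta(t/\ell)(\rho-\rho^0).
\]
Every history on the segment from $\tilde\rho$ to $\rho$ satisfies the hypotheses used in Section D. Applying \eqref{memory} along the segment shows that $(\cV[\rho]-\cV[\tilde\rho])(0)$ is negligible.

Next, $\|Q(\tilde\rho-\rho^0)\|_s=O(\epsilon\ell)$, and in this norm
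\[
\tilde\rho-\rho^0=\vartheta(t/\ell)\sum_{a=1}^{j+1}\frac{t^a}{a!}\,\partial_t^a\rho(0)+O\big((\epsilon\ell)^{j+2}\big).
\]
Insert this into the Taylor polynomial of $\cV$, of degree $j+1$, about the static history $\rho^0$. The total remainder is $O((\epsilon\ell)^{j+2})=o(\epsilon^{j+1})$. The other terms are multiples of
\begin{equation}
D^i\cV\big[\vartheta(t/\ell)t^{a_1}\phi_1,\dots,\vartheta(t/\ell)t^{a_i}\phi_i\big](0),\qquad\phi_q=\partial_t^{a_q}\rho(0). \label{coeff}
\end{equation}
Replacing $\ell$ by $\ell'\in[\ell,2\ell]$ alters the past of each argument only before time $-\ell$. By \eqref{memory} and Cauchy's estimates, \eqref{coeff} then changes by $O(\ell^Ce^{-\kappa\ell})$. It therefore converges as $\ell\to\infty$, with negligible error, to a bounded multilinear form in the $\phi_q$ which depends only on $\rho^0$. Collecting the forms with $\sum a_q=1,2,\dots$ defines $-\cZ_1,-\cZ_2,\dots$. Those with $\sum a_q>j$ are $O(\epsilon^{j+1})$. This proves \eqref{expansion}.

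Now let $V$ be slow. Since $\cN$ commutes with time translations, Lemma 3 and the chain rule give $\partial_t^i\rho_V=O(\epsilon^i)$ in every spatial norm. With Lemma 1, this shows that $\rho_V$ is slow. Theorem 1, applied to the instantaneous equilibrium density, gives $V=\cV[\rho_V]$. So \eqref{expansion} yields \eqref{local} with the stated residual. Conversely, if a slow $\rho$ has such a residual, then $\|\cV[\rho]-V\|_0=O(\epsilon^{j+1})$. Lemma 2(a) gives $\|Q(\rho-\rho_V)\|_0=O(\epsilon^{j+1})$, which bounds $\sup|\rho-\rho_V|$. $\square$

\medskip
To identify $\cZ_1$, solve \eqref{Kubo} and integrate by parts in time:
\[
\delta\rho(t)=-\cC(0)W(t)+\int_0^\infty\dd\theta\,\cC(\theta)\,\partial_tW(t-\theta).
\]
Lemma 4, applied to static perturbations, shows that $\cC(0)$ is invertible on smooth functions of zero mean. The potential producing $\delta\rho=t\phi$ is then $W=-t\,\cC(0)^{-1}\phi-\zeta\phi$, which proves \eqref{GK}.

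For \eqref{strict}, let $W=\cC(0)^{-1}\phi$ and solve $-L^\dagger g=A_W$. The solution exists by \eqref{mix}, and is smooth by hypoellipticity. Then
\[
\int\phi\,\zeta\phi=\av{gA_W}=\av{\nabla_{\bp}g\cdot\bGa\nabla_{\bp}g}.
\]
The form defining $\cD$ is equivalent to the squared $H^1$ seminorm, so $W'=\cD^{-1}\phi$ exists in $H^1$. Gaussian integration by parts gives
\[
\int\phi\,\cD^{-1}\phi=\av{A_WA_{W'}}=-\av{g\,\bp\cdot\nabla A_{W'}}=-\av{\nabla_{\bp}g\cdot\nabla A_{W'}}
\le\Big(\int\phi\,\zeta\phi\Big)^{1/2}\Big(\int\phi\,\cD^{-1}\phi\Big)^{1/2}.
\]
Equality requires $g=\bp\cdot\bX(\br)+g_0(\br)$, with $\bGa\bX$ proportional to $\nabla A_{W'}$. The part of $L^\dagger g$ quadratic in $\bp$ must vanish, so the symmetric gradient of $\bX$ is zero. On a torus this makes $\bX$ constant. Since $\bGa\bX$ is a gradient, $\int\dd\br\,\bX\cdot\bGa\bX=0$, and so $\bX=0$. Then $A_W=\bp\cdot\nabla g_0$, which forces $\phi=0$. $\square$

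\subsection*{F. Proof of Theorem 3}

We first show that the momenta are nearly Maxwellian at all times. In the time variable $\gamma t$, equation \eqref{Langevin} has friction $\tilde\bGa$, whilst the rate of change of $\br$ and the potential forces carry a factor $1/\gamma$. Over an interval of length $\tau$ in this variable, compare it with the process having the same initial state and noise, but with $\br$ frozen and the potential forces removed. By Gronwall's inequality and the uniform moment bounds, the two differ by at most $C_\tau/\gamma$ in $L^2$. Given the initial state, the final momentum of the frozen process is Gaussian, with mean $e^{-\tau\tilde\bGa}\bp$ and covariance $1-e^{-2\tau\tilde\bGa}$. Hence, for bounded $l$ and $\eta$,
\[
\big|\hat f(l,\eta,t)-\rho_l(t)e^{-|\eta|^2/2}\big|\le C\big(C_\tau/\gamma+e^{-c\tau}\big).
\]
Let $\gamma\to\infty$ and then $\tau\to\infty$. The bounds of Lemma 1 are uniform in $\gamma$. They extend this convergence to two $\eta$-derivatives, by interpolation, and they dominate the sum over $l$ and the integral over $u$. Thus $\sum_l\sup_k\|\mu_{l,k}(t)-\rho_l(t)\omega_k\|\to0$ in total variation, uniformly in $t\in\mathbb R$ and $\|\bar V\|_s\le V_*$. Lemma 1 also bounds $\sum_l|(1/\rho)_l|$. We can therefore choose $\gamma_0$ so that the column \eqref{column} has norm at most $1/4$, for all $k$ and $t$.

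Fix $\gamma\ge\gamma_0$ and a time $t_*$, and form $P$ from $\rho_{\bar V}(t_*)$. Restrict all operators to an interval $I\ni t_*$ of length $h$. Let $V$ range over a bounded set of real potentials in $B^s$ giving the same $f^{(N)}(t_*)$ as $\bar V$. By Lemma 1 and It\^o's formula, $\mu_{l,k}(t)$ and $E(t)$ vary by $O(h)$ on $I$, in the column norm. By \eqref{column}, the columns of $P\cL(V)-1$ with $|k|>K$ then have norm at most $1/2$, for some $K$ and all small $h$. The finitely many other columns tend to zero with $h$, by Lemma 2(c) and because each $\omega_n^{-1}-\delta$ is integrable. So, for small $h$,
\begin{equation}
\|P\cL(V)-1\|_{\fM_0}\le\tfrac12\quad\text{on }I. \label{half}
\end{equation}

Suppose $V$ generates the same density as $\bar V$. Let $t_*\ge t_0$ be the last time up to which they agree almost everywhere, and suppose $t_*<t_1$. On $I=[t_*,t_*+h]$ we have $\bar\cL(V-\bar V)=0$, where $\bar\cL$ is the average of $\cL(\cdot)$ over the segment joining them. Since \eqref{half} is preserved by averaging, $V=\bar V$ on $I$, a contradiction.

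Finally, by compactness, $[t_0,t_1]$ splits into finitely many intervals on which \eqref{half} holds for $\bar V$. By causality, $\cL(\bar V)$ is block triangular with invertible diagonal blocks, so it has a causal inverse. The second conjugation in Section C makes this inverse bounded on $B^s$. Lemma 3 and the inverse function theorem give the analytic inverse of $V\mapsto\rho_V$, and causality follows as in Section D. $\square$

\end{document}
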